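# Identification and estimation for nonlinear and underdetermined mixtures of Gaussian fractional processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y(t)=F(X(t),Z(t))$, where $X$ is a hidden vector of independent stationary Gaussian fractional processes, $Z$ is a short memory noise, and $F$ is an unknown measurable map. The map need not be linear, continuous or injective, and $Y$ may be scalar or even binary. We prove that, in the absence of redundant sources, the law of $Y$ determines the number of sources and all their memory parameters. It also determines a Gaussian smoothing of the mixing map, up to orthogonal transformations of sources with equal memory. For noiseless mixtures of fractional Gaussian noises, it determines $F$ itself up to these transformations; this is false for autoregressive sources. We then construct an estimator that, from one path of length $\nu$, finds the number of sources and estimates every memory parameter at the rate $\nu^{-1/2+\varepsilon}$, for all $\varepsilon>0$. The exponent $1/2$ is optimal.

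## 1 Introduction

Power law correlations are found in hydrological, physiological, economic and network data (Pipiras and Taqqu (2017)). A sensor placed in such a system usually responds to several mechanisms at once, so the exponents measured on a recording need not be those of the mechanisms. Abry, Didier and Li (2019) studied this problem in the model
$$Y(t)=PX(t),\tag{1.1}$$
where $X$ has $n$ independent Gaussian fractional entries and $P$ is an unknown invertible matrix. They estimate $P^{-1}$ by jointly diagonalizing two wavelet variance matrices, and then estimate the memory parameters of the demixed series. They leave open the case of fewer sensors than sources. Related wavelet methods treat correlated sources (Abry and Didier (2018)) and high dimensions (Abry et al. (2024, 2025)). In all of these works the mixing is linear and injective.

Actual sensors saturate, rectify and quantize, and the number of sources is seldom known. In this paper we ask how much of the fractional information in $X$ survives an arbitrary instantaneous observation
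$$Y(t)=F(X(t),Z(t))\in\mathbb R^m,\qquad t\in\mathbb Z.\tag{1.2}$$
The number of sources, their covariances, the law of the noise $Z$ and the measurable map $F$ are all unknown.

If $F$ is not injective, there is no demixing map to estimate. Moreover, if the covariance of $X_i$ decays like $t^{-\alpha_i}$, that of $Y$ typically contains infinitely many powers $t^{-\sum k_i\alpha_i}$. The exponent of a weak source may lie beyond many harmonics of a strong one, or coincide with one of them. Nevertheless, we show that none of the memory parameters is lost.

- **(R1) Identification.** The law of $Y$ determines $n$, the memory parameters with their multiplicities, and the response of the sensors to a shift of the sources. The only ambiguity is an orthogonal transformation within each group of sources of equal memory (Theorem 3.2).
- **(R2) Estimation.** A single estimator recovers $n$ with probability tending to one, and all memory parameters with error at most $\nu^{-1/2+\varepsilon}$ (Theorem 4.1).

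The only condition on $F$ is that no source be redundant. There is no condition on Hermite ranks, and no genericity condition. Memory parameters may be positive or negative, repeated or rationally related.

For a single Gaussian process and a known nonlinearity, the inverse problem goes back to Grünbaum (1972). Clausel et al. (2014) estimate the memory parameter of a Hermite polynomial of one Gaussian process, and Bai and Taqqu (2018) discuss the effect of an unknown transformation on inference. For several sources, the closest work is in nonlinear independent component analysis. Identification fails there without temporal dependence (Hyvärinen and Pajunen (1999)). With temporal dependence it was established by Hyvärinen and Morioka (2017), Hälvä et al. (2021) and Schell and Oberhauser (2023); see Hälvä et al. (2024) for Gaussian sources with distinct covariances. These theorems assume a smooth injective mixing map. To our knowledge, neither (R1) nor (R2) was known for general mixtures of several fractional sources.

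The proof of (R1) extracts, from moments at large lags, all orthogonal invariants of the Hermite coefficients of the sensors. The use of invariant theory at the last step comes from the theory of edge coloring models (Szegedy (2007), Schrijver (2008)). Our replacement of an edge by a linear combination of larger graphs is akin to the connectors of Lovász and Szegedy (2009). The proof of (R2) uses the fact that the slowly converging part of a sample moment changes the amplitudes of the power laws but not their exponents. It draws on the expansions of Dehling and Taqqu (1989) and Ho and Hsing (1996), and on Prony's method for exponential sums.

Compared with Abry, Didier and Li (2019), we assume more of the sources: they are stationary, with a smooth short memory part. The rate in (R2) holds for each fixed model. We claim neither a limit law nor computational efficiency for the estimator.

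Section 2 contains the assumptions. Sections 3 and 4 treat identification and estimation, respectively. Section 5 specializes the results and gives the autoregressive counterexample. The proofs, and the classical results they use, are in the Appendix.

## 2 Preliminaries

The letters $\mathbf k,\mathbf b$ denote multi-indices, $\partial_v$ is the derivative in the direction $v$, and $^*$ denotes transposition. Wick monomials of a Gaussian vector $W$ are written $:\!W^{\mathbf b}\!:$. The constant $C$ may change from line to line.

**Assumption (A1).** The entries $X_1,\dots,X_n$, $n\ge1$, are independent, centered, stationary Gaussian sequences. Their memory parameters $d_1\le\dots\le d_n$ lie in $(-1/2,1/2)\setminus\{0\}$. With $\alpha_i=1-2d_i$, their covariances satisfy, for every $J$,
$$r_i(t)=\sum_{0\le j<J}c_{ij}\,t^{-\alpha_i-2j}+O(t^{-\alpha_i-2J}),\quad t\to\infty,\qquad c_{i0}=\operatorname{sign}(d_i).\tag{2.1}$$

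The normalization $|c_{i0}|=1$ only fixes the scale of $X_i$.

**Assumption (A2).** The sequence $Z$ takes values in a Polish space, is strictly stationary, and is independent of $X$. Its strong mixing coefficients satisfy $\operatorname{mix}(t)=O(t^{-J})$ for every $J$. The map $F$ is Borel.

Let $\beta_1<\dots<\beta_g$ be the distinct values of the $\alpha_i$. They lie in $(0,2)\setminus\{1\}$. Let $V_l\subset\mathbb R^n$ be spanned by the coordinates $i$ with $\alpha_i=\beta_l$, and put
$$O(\mathbf d)=O(V_1)\times\dots\times O(V_g).$$
When the memory parameters are distinct, this is the group of sign changes.

The *response* of the model is the family of probability laws
$$U(\theta)=\text{law of }F(X(0)+\theta,Z(0)),\qquad\theta\in\mathbb R^n.$$
Let $\phi_1,\phi_2,\dots$ be the indicators of the rational boxes in $\mathbb R^m$. The response is determined by the functions
$$u_q(\theta)=\mathbb E\,\psi_q(X(0)+\theta),\qquad\text{where }\ \psi_q(x)=\mathbb E\,\phi_q(F(x,Z(0))).$$
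Each $u_q$ is a Gaussian convolution of a function bounded by one. It is therefore entire, has a bounded gradient on $\mathbb R^n$, and satisfies
$$|\partial^{\mathbf k}u_q(0)|^2\le\mathbf k!\prod_i r_i(0)^{-k_i}.\tag{2.2}$$

**Assumption (A3).** If $v\in V_l$ for some $l$, and $\partial_vu_q\equiv0$ for all $q$, then $v=0$.

**Example 2.1.** Suppose a spectral density is smooth away from the origin and equals $|x|^{-2d}f_1(x)+f_2(x)$ near it, with $f_1,f_2$ smooth and even and $f_1(0)>0$. Then (2.1) holds after rescaling. This covers fractional Gaussian noise (fGn) with Hurst exponent $d+1/2\ne1/2$, FARIMA sequences, and sampled fractional Ornstein–Uhlenbeck processes. Rapidly mixing sources with $d=0$ can be included in $Z$.

**Remark 2.1.** For distinct memory parameters, (A3) says that the law of $F(x,Z(0))$ is not almost everywhere a function of fewer than $n$ of the coordinates of $x$. Some such condition is necessary, since an unused source can have any memory parameter. For fGn sources and no noise, (A3) entails no loss of generality unless $Y$ is constant: rotate each $V_l$ and discard the unused coordinates.

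## 3 Identification

### 3.1 Moments at large lags

The behavior of the moments of $Y$ at widely separated times depends only on the list
$$\mathfrak m=\big(n,\mathbf d,(c_{ij}),(u_q)\big).$$
We call such a list a *formal model* whenever $\mathbf d$ and the $c_{i0}$ are as in (A1), the other $c_{ij}$ are real, and the $u_q$ are real formal power series. A formal model need not come from a process. Assumption (A3) makes sense for it.

A *labelled set* is a finite nonempty set $I$ of vertices, where each vertex $a$ has a label $q(a)\in\{1,2,\dots\}$. A *configuration* is a vector $t\in\mathbb R^I$ with distinct entries. Attach a variable $z_e$ to each pair $e=\{a,b\}$ of distinct vertices. We consider series $S=\sum_\gamma S_\gamma\prod_ez_e^{\gamma_e}$ with real exponents $\gamma_e\ge0$, having finitely many terms of degree $|\gamma|=\sum_e\gamma_e$ below any given bound. Set
$$[S]_s(t)=\sum_{|\gamma|=s}S_\gamma\prod_{\{a,b\}}|t_a-t_b|^{-\gamma_{ab}}.$$
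We call $S$ *null* if $[S]_s(t)=0$ for all $s$ and all configurations $t$. By translation invariance, homogeneity and continuity, it suffices to check configurations of nonnegative integers.

Give each vertex its own variable $\theta_a\in\mathbb R^n$, and write $\partial_{a,i}=\partial/\partial\theta_{a,i}$. For a differential operator $Q$ whose coefficients do not depend on the $\theta_a$, define
$$R_{ab}=\sum_{i,j}c_{ij}\,z_{ab}^{\alpha_i+2j}\,\partial_{a,i}\partial_{b,i},\qquad
\mathcal C_I[Q]=Q\exp\Big(\sum_eR_e\Big)\prod_{a\in I}u_{q(a)}(\theta_a)\Big|_{\theta=0}.\tag{3.1}$$
We write $\mathcal C_I=\mathcal C_I[1]$ and $\bar\partial^{\mathbf k}=\prod_i\big(\sum_a\partial_{a,i}\big)^{k_i}$. For an integer configuration $t$, let
$$\mu_I(t;\theta)=\mathbb E\prod_{a\in I}\phi_{q(a)}\big(F(X(t_a)+\theta,Z(t_a))\big).$$
In particular, $\mu_I(t;0)$ is determined by the law of $Y$.

**Proposition 3.1.** *Assume (A1) and (A2). For fixed $I$, $t$, $\mathbf k$ and $K$, as the integer $L$ tends to infinity,*
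$$\partial_\theta^{\mathbf k}\mu_I(Lt;0)=\sum_{s<K}L^{-s}\big[\mathcal C_I[\bar\partial^{\mathbf k}]\big]_s(t)+O(L^{-K}).\tag{3.2}$$

**Remark 3.1.** The expansion does not directly reveal the coefficients of $\mathcal C_I$, because a null series need not be zero. For example, $z_{12}z_{23}-z_{12}z_{13}-z_{23}z_{13}$ evaluates to zero whenever $t_2$ lies between $t_1$ and $t_3$. The product of the three expressions of this type is null. In addition, when $\alpha_i=2\alpha_{i'}$, one coefficient combines the effects of different sources.

### 3.2 The identification theorem

The following algebraic result overcomes both difficulties. Its second part is needed for the rate of estimation.

**Theorem 3.1.** *Let $\mathfrak m$ and $\mathfrak m'$ be formal models satisfying (A3).*

*(i) If $\mathcal C_I-\mathcal C'_I$ is null for every labelled set $I$, then $n=n'$, $\mathbf d=\mathbf d'$, and there is $O\in O(\mathbf d)$ such that $u'_q\circ O=u_q$ for all $q$.*

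*(ii) Let $\eta$ be a diagonal matrix that is scalar on each $V_l$. Let $\mathcal C_I^\lambda$ be obtained by replacing each $u_q$ with $u_q^\lambda=u_q\circ e^{\lambda\eta}$. If $\frac{d}{d\lambda}\mathcal C_I^\lambda\big|_{\lambda=0}$ is null for every $I$, then $u_q^\lambda=u_q$ for all $q$ and $\lambda$.*

We can now state our first main result.

**Theorem 3.2.** *Let $Y=F(X,Z)$ and $Y'=F'(X',Z')$ satisfy (A1)–(A3) and have the same law. Then $n=n'$, $\mathbf d=\mathbf d'$, and there is $O\in O(\mathbf d)$ such that*
$$U'(O\theta)=U(\theta),\qquad\theta\in\mathbb R^n.\tag{3.3}$$

**Remark 3.2.** In this generality the response cannot be replaced by the law of $F(x,Z(0))$. A white Gaussian component of $X$ can be moved into $Z$ without changing $Y$ or $U$. Section 5 gives cases in which the mixing map itself is determined.

**Remark 3.3.** Independence cannot simply be dropped. Take a time reversible, positively correlated bivariate fGn with parameters $d_1\neq d_2$. The sum of its entries has the law of a sum of three independent fGns with parameters $d_1$, $(d_1+d_2)/2$ and $d_2$.

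## 4 Estimation

### 4.1 Notation and assumptions

Fix a sequence $\omega_J\ge1$, $J\ge0$, of arbitrarily fast growth. The estimator depends on this sequence.

**Assumption (A4).** For some $B$, and for all $i$, $t\ge1$ and $J\ge0$,
$$\Big|r_i(t)-\sum_{j<J}c_{ij}t^{-\alpha_i-2j}\Big|\le B\omega_Jt^{-\alpha_i-2J},\qquad\operatorname{mix}(t)\le B\omega_Jt^{-J}.\tag{4.1}$$

Every model satisfying (A1) and (A2) satisfies (A4) for some sequence $\omega$. The single choice $\omega_J=e^{J^2}$ covers all fGn and FARIMA sources with geometrically mixing noise, since their constants grow at most like $C^{J+1}(2J)!$. The value of $B$ is not assumed known.

For an integer $B$, let $\mathcal P(B)$ be the set of formal models such that:

- $n\le B$ and $1/B\le|d_i|\le1/2-1/B$;
- any two memory parameters are equal or at least $1/B$ apart;
- $|c_{ij}|\le B\omega_j$ and $|\partial^{\mathbf k}u_q(0)|^2\le\mathbf k!\,B^{|\mathbf k|}$;
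- $\sum_{q\le B,\,|\mathbf k|\le B}\big(\partial^{\mathbf k}\partial_vu_q(0)\big)^2\ge\|v\|^2/B$ for all $l$ and $v\in V_l$.

With coordinatewise convergence, $\mathcal P(B)$ is a finite union of compact metrizable sets, one for each $n$ and each pattern of ties. Its elements satisfy (A3), and their series $u_q$ are entire.

Let $\mathcal M(B)$ consist of the models that satisfy (A1), (A2), (4.1) and $1/B\le r_i(0)\le B$, and whose formal model lies in $\mathcal P(B)$. Both families increase with $B$. By (2.2) and (4.1), every model satisfying (A1)–(A4) belongs to some $\mathcal M(B)$.

### 4.2 The estimator and its asymptotic theory

We observe $Y(1),\dots,Y(\nu)$. Let $\iota=(I,t,p)$ range over the countably many triples of a labelled set, a configuration of nonnegative integers, and an integer $p\ge2$. With $L=\lfloor\nu^{1/p}\rfloor$ and $N=\lfloor\nu/2\rfloor$, define the sample moment
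$$\widehat\mu_\iota=\frac1N\sum_{\tau=1}^N\prod_{a\in I}\phi_{q(a)}\big(Y(\tau+Lt_a)\big).$$
We set it to zero if $L\max_at_a>\nu/2$.

Under long memory, $\widehat\mu_\iota$ may converge much more slowly than $\nu^{-1/2}$. We absorb the slow fluctuations into auxiliary parameters $\xi=(\xi_{\mathbf k})_{|\mathbf k|\le B}$, with $\xi_{\mathbf 0}=1$. Write
$$Q_\xi=\sum_{\mathbf k}\xi_{\mathbf k}\bar\partial^{\mathbf k},\qquad\|\xi\|=\max_{\mathbf k\ne\mathbf 0}|\xi_{\mathbf k}|,\qquad\chi_p(s)=\min\{1,(p+1-s)_+\},$$
and define the fitted moment
$$\mu_\iota(\mathfrak m,\xi)=\sum_s\chi_p(s)\,L^{-s}\big[\mathcal C_I[Q_\xi]\big]_s(t).$$
For fixed summable weights $w_\iota>0$, the contrast is
$$\mathcal J_\nu(\mathfrak m,\xi)=\|\xi\|+\sum_\iota w_\iota\min\Big\{1,\ \frac{\sqrt\nu}{L}\,\big|\widehat\mu_\iota-\mu_\iota(\mathfrak m,\xi)\big|\Big\}.\tag{4.2}$$

**Proposition 4.1.** *For a model in $\mathcal M(B)$ with formal model $\mathfrak m$, let*
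$$\xi^0_{\mathbf k}=\frac1{N\,\mathbf k!}\sum_{\tau=1}^N:\!X(\tau)^{\mathbf k}\!:\,,\qquad|\mathbf k|\le B.$$
*There is a deterministic sequence $\delta_\nu\to0$, not depending on $B$, such that for every $B$,*
$$\sup_{\mathcal M(B)}\mathbb P\big(\mathcal J_\nu(\mathfrak m,\xi^0)>\delta_\nu\big)\to0.$$

**Definition 4.1.** Let $\widehat B$ be the least $B\le\nu$ for which the minimum of $\mathcal J_\nu$ over $\mathfrak m\in\mathcal P(B)$ and $\|\xi\|\le1$ is at most $\delta_\nu$. Let $(\widehat{\mathfrak m},\widehat\xi)$ be a corresponding minimizer, and denote the entries of $\widehat{\mathfrak m}$ by $\widehat n$, $\widehat{\mathbf d}$, $\widehat c_{ij}$, $\widehat u_q$. If no such $B$ exists, define them arbitrarily.

The contrast is continuous on a compact metrizable set, so the minimizer can be chosen measurably. Our second main result follows.

**Theorem 4.1.** *Assume (A1)–(A4). For every $\varepsilon>0$ and $K<\infty$, with probability tending to one as $\nu\to\infty$,*
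$$\widehat n=n,\qquad\|\widehat{\mathbf d}-\mathbf d\|\le\nu^{-1/2+\varepsilon},\tag{4.3}$$
*the vectors $\widehat{\mathbf d}$ and $\mathbf d$ have the same ties, and*
$$\min_{O\in O(\mathbf d)}\ \max_{q\le K}\ \sup_{\|\theta\|\le K}\big|\widehat u_q(O\theta)-u_q(\theta)\big|\le\varepsilon.\tag{4.4}$$

**Remark 4.1.** The exponent $1/2$ cannot be improved even when a single fGn is observed directly. That experiment is locally asymptotically normal at rate $\sqrt\nu$ (Cohen et al. (2013)). Hence an error $o_P(\nu^{-1/2})$ is possible only on a Lebesgue null set of parameters (van der Vaart (1998), Chapter 8).

## 5 Applications

### 5.1 Recovering the mixing map

**Corollary 5.1.** *Consider two models satisfying (A1)–(A3).*

*(i) Suppose all sources are fGns and $Z,Z'$ are i.i.d. sequences. Then $Y$ and $Y'$ have the same law if and only if $n=n'$, $\mathbf d=\mathbf d'$ and, for some $O\in O(\mathbf d)$,*
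$$F'(Ox,Z'(0))\overset{d}{=}F(x,Z(0))\quad\text{for almost every }x.$$
*Without noise, this reads $F'\circ O=F$ almost everywhere.*

*(ii) Suppose $Y=PX+Z$ and $Y'=P'X'+Z'$ have the same law, where $P$ and $P'$ may be rectangular. Then $P'O=P$ for some $O\in O(\mathbf d)$.*

*(iii) Suppose $Y=F(X)$ and $Y'=F'(X')$ have the same law, where $F$ and $F'$ are injective Borel maps. Then, for some $O\in O(\mathbf d)$, we have $F'\circ O=F$ almost everywhere, and $OX$ has the law of $X'$.*

In (ii), assumption (A3) says that columns of $P$ sharing a memory parameter are linearly independent. Theorem 4.1 therefore covers the underdetermined version of (1.1). It applies to linear mixtures of fractional Brownian motions with Hurst exponents other than $1/2$ after differencing.

**Example 5.1.** Let $X$ consist of fGns with distinct Hurst exponents other than $1/2$. Let $A\subset\mathbb R^n$ be a Borel set whose indicator depends on every coordinate, in the sense of Remark 2.1. Then the law of the binary sequence $\mathbf 1\{X(t)\in A\}$ determines $n$, all the exponents, and the set $A$ up to coordinate reflections and a null set.

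### 5.2 Autoregressive sources

The fractional nature of the sources matters. Corollary 5.1(i) fails for exponentially decaying covariances, even when these are known. The example uses a Clifford system, as in Ferus, Karcher and Münzner (1981).

**Proposition 5.1.** *Let $X$ have eight independent Gaussian entries with covariance $e^{-|t|}$. There is a quadratic map $F:\mathbb R^8\to\mathbb R^5$ such that $F(X)$ and $-F(X)$ have the same law, although $F\circ O\ne-F$ for every orthogonal matrix $O$.*

## Appendix A. Proofs and auxiliary results: Section 3

**Proof of Proposition 3.1.** Put $W=(X(Lt_a))_{a\in I}$ and
$$\Psi_L\big((x_a)_a\big)=\mathbb E\prod_a\phi_{q(a)}\big(F(x_a,Z(Lt_a))\big).\tag{A.1}$$
Then $\mu_I(Lt;\theta)=\mathbb E\Psi_L((W_a+\theta)_a)$. Repeated use of Lemma D.1 gives
$$\sup_x\Big|\Psi_L(x)-\prod_a\psi_{q(a)}(x_a)\Big|\le4|I|\operatorname{mix}(L).$$
The covariance matrix of $W$ tends to a positive definite diagonal matrix. So, for large $L$, each derivative of the density of $W$ with respect to its mean or covariance has bounded $L^1$ norm. Replacing $\Psi_L$ by the product therefore changes the left side of (3.2) by $O(L^{-K})$.

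Regard $\Phi(\rho,\vartheta)=\mathbb E\prod_a\psi_{q(a)}(W_a+\vartheta_a)$ as a function of the means $\vartheta_a$ and of the covariances $\rho_{ab,i}=\mathbb EW_{a,i}W_{b,i}$, $a\ne b$. It is smooth near $\rho=0$. The heat equation for the Gaussian density gives
$$\frac{\partial\Phi}{\partial\rho_{ab,i}}=\partial_{a,i}\partial_{b,i}\Phi,\qquad\Phi(0,\vartheta)=\prod_au_{q(a)}(\vartheta_a).$$
Apply Taylor's formula in $\rho$ to $\bar\partial^{\mathbf k}\Phi(\rho,0)$, to an order exceeding $K/\beta_1$. Substituting (2.1) for $\rho_{ab,i}=r_i(L|t_a-t_b|)$ yields (3.2). All bounds in this proof are uniform over each class $\mathcal M(B)$. $\square$

The next lemma identifies some coefficients that must vanish in a null series. Suppose the vertex set is partitioned into *clusters*. Call a pair *external* if its vertices lie in different clusters, and *internal* otherwise. Let $G$ be a set of external pairs and let $\beta>0$. We denote by $S^G$ the coefficient of $\prod_{e\in G}z_e^\beta$ when $S$ is regarded as a series in all the external variables. Thus $S^G$ is a series in the internal variables.

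**Lemma A.1.** *Let $\beta>0$ be a noninteger. Suppose $S$ is null, and every exponent of an external variable in $S$ is either $0$ or at least $\beta$. Prescribe a degree and a configuration for each cluster. Then the part of $S^G$ with these degrees evaluates to zero at these configurations.*

*Proof.* Fix $s$ and a configuration $t$. Near $t$, each $|t_a-t_b|$ is a linear form. The finite identity $[S]_s=0$ can therefore be continued analytically along paths in $\{t\in\mathbb C^I:t_a\ne t_b\text{ for }a\ne b\}$.

For each pair $\{a,b\}$ there is a loop along which $t_a-t_b$ winds once around zero, while the differences for all other pairs have winding number zero. To obtain it, circle a generic point of the hyperplane $t_a=t_b$. Composing these loops gives
$$\sum_{|\gamma|=s}S_\gamma\exp\Big(2\pi\mathbf i\sum_ek_e\gamma_e\Big)\prod_{\{a,b\}}|t_a-t_b|^{-\gamma_{ab}}=0$$
for every integer vector $(k_e)$. Distinct characters of a group are linearly independent. Hence the terms of $[S]_s(t)$ with prescribed residues $\gamma_e\bmod1$ sum to zero.

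Keep the terms whose external exponents are congruent to $\beta$ on $G$ and to $0$ off $G$. Since $\beta\notin\mathbb Z$, their exponents on $G$ are nonzero, and hence at least $\beta$. Their external degree is thus at least $\beta|G|$, with equality exactly for the terms that define $S^G$.

Now translate the $j$-th cluster by $jx$, multiply by $x^{\beta|G|}$, and let $x\to\infty$. The limit is a positive multiple of $[S^G]_{s-\beta|G|}$, which therefore vanishes for all configurations of the clusters. Finally, dilating each cluster by its own factor separates the parts with different degrees in the clusters. $\square$

For vertices $a,b$, possibly equal, write
$$D^l_{ab}=\sum_{i:\,\alpha_i=\beta_l}\partial_{a,i}\partial_{b,i},\qquad\sigma_l=\operatorname{sign}(1-\beta_l).$$
By (2.1),
$$R_e=\sum_{l=1}^g\sigma_lz_e^{\beta_l}D_e^l+(\text{terms with exponents greater than }2).\tag{A.2}$$

**Lemma A.2.** *For every nonzero real power series $w$, there is $k\ge1$ such that the series $\exp(\sum_eR_e)\prod_{a=1}^kw(\theta_a)\big|_{\theta=0}$ is not null.*

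*Proof.* Give $\theta^{\mathbf k}$ the weight $\sum_ik_i\alpha_i/2$. Let $f$ be the part of $w$ of lowest weight $\kappa$. It is a nonzero polynomial. The part of degree $k\kappa$ of the series in the statement is
$$S_k(f)=\exp\Big(\sum_e\sum_l\sigma_lz_e^{\beta_l}D^l_e\Big)\prod_{a=1}^kf(\theta_a)\Big|_{\theta=0}.$$
We show by induction on the ordinary degree that, for every nonzero polynomial $f$, some $S_k(f)$ is not null. If $f$ is constant, take $k=1$.

Otherwise, let $l$ be the least index such that $\partial_if\ne0$ for some coordinate $i$ of $V_l$. By induction, $[S_k(\partial_if)]_s(t)\ne0$ for some $k,s,t$. Hence the tensor $T\in V_l^{\otimes k}$ with entries
$$T_{i_1\dots i_k}=\Big[\exp\Big(\sum_e\sum_{l'}\sigma_{l'}z_e^{\beta_{l'}}D^{l'}_e\Big)\prod_{a=1}^k\partial_{i_a}f(\theta_a)\Big|_{\theta=0}\Big]_s(t)$$
is nonzero.

Split $2k$ vertices into two clusters of size $k$, and let $G$ match corresponding vertices. In $S_{2k}(f)$ the operators $D_e^{l'}$ with $l'<l$ act as zero. So all nonzero exponents are at least $\beta_l$, and $z_e^{\beta_l}$ arises only from a single factor $\sigma_lD_e^l$. Take $\beta=\beta_l$ and prescribe $(s,t)$ in both clusters. The corresponding value of $S_{2k}(f)^G$ is $\sigma_l^k\|T\|^2\ne0$. By Lemma A.1, $S_{2k}(f)$ is not null. $\square$

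**Proof of Theorem 3.1.** We first prove (i). Add to each model the fewest coordinates needed to make the two lists of memory parameters equal. The $u_q$ do not depend on the new coordinates, so $\mathcal C_I$ and $\mathcal C_I'$ are unchanged. The models now share $V_l$, $\beta_l$, $\sigma_l$ and $D^l_{ab}$. Put
$$\mathcal N_l=\{v\in V_l:\partial_vu_q=0\text{ for all }q\},$$
and define $\mathcal N'_l$ likewise. By (A3), these spaces are spanned by the added coordinates.

We prove the following statement by induction on $l=1,\dots,g+1$.

> $(H_l)$ The series $\mathcal C_I[Q]-\mathcal C'_I[Q]$ is null for every labelled set $I$ and every polynomial $Q$ in the operators $D_{ab}^{l'}$ with $l'<l$ and $a,b\in I$.

Statement $(H_1)$ is the hypothesis. Assume $(H_l)$, and let $\nabla_a$ denote the gradient in $\theta_a$ along $V_l$. Lemma A.1 gives access to $D_e^l$ only once per pair, and only between different clusters. Steps 1 and 2 remove these restrictions.

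*Step 1: probes.* A *probe* $\mathfrak p$ consists of a labelled set $J$, a distinguished vertex $o\in J$, a degree $s$ and a configuration $t$. It defines a tensor in $V_l^{\otimes J}$ by
$$T_{(i_a)}=\Big[\mathcal C_J\Big[\prod_{a\in J}\partial_{a,i_a}\Big]\Big]_s(t).$$
Regard $T$ as a matrix with row index $i_o$, and set $M_{\mathfrak p}=TT^*$. This is a positive semidefinite matrix on $V_l$ that vanishes on $\mathcal N_l$. The same probe defines $M'_{\mathfrak p}$ in the second model.

Let $v\in V_l\setminus\mathcal N_l$, and choose $q$ with $\partial_vu_q\ne0$. Lemma A.2, applied to $w=\partial_vu_q$, gives a probe with $T(v,\dots,v)\ne0$. For this probe $M_{\mathfrak p}v\ne0$. The same argument applies to the second model. Hence there is one finite list of probes such that
$$M=\sum_{\mathfrak p}M_{\mathfrak p}\quad\text{and}\quad M'=\sum_{\mathfrak p}M'_{\mathfrak p}$$
have kernels exactly $\mathcal N_l$ and $\mathcal N'_l$.

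Choose a polynomial $\pi$ with $\pi(0)=0$ that equals $1$ at all nonzero eigenvalues of $M$ and $M'$. Then $\pi(M)$ is the orthogonal projection of $V_l$ onto the complement of $\mathcal N_l$. Derivatives along $\mathcal N_l$ annihilate every $u_q$, so
$$\nabla_a^*\,\pi(M)\,\nabla_b\ \text{ acts as }\ D^l_{ab}\ \text{ in (3.1)}.\tag{A.3}$$
The same holds for $\pi(M')$ in the second model.

*Step 2: inserting probes.* Fix $I$ and $Q$ as in $(H_l)$. Fix also $(a_1,b_1),\dots,(a_r,b_r)\in I\times I$, with repetitions and $a_j=b_j$ allowed. For each $j$, choose a nonempty word $\mathfrak p_1\cdots\mathfrak p_h$ in the probes, and put
$$A_j=M_{\mathfrak p_1}\cdots M_{\mathfrak p_h},\qquad A'_j=M'_{\mathfrak p_1}\cdots M'_{\mathfrak p_h}.$$

We enlarge $I$ to a labelled set $\tilde I$, in which $I$ is one cluster. For each letter of each word, add two copies of the vertex set of that probe, as two new clusters. Join the corresponding nondistinguished vertices of the two copies. Call the two distinguished vertices the entrance and the exit of the letter. For the $j$-th word, join $a_j$ to the first entrance, each exit to the next entrance, and the last exit to $b_j$. Let $G$ be the collection of joined pairs. They are external, and they are distinct because each contains a new vertex and each new vertex is used once.

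Set
$$\tilde Q=Q\exp\Big(-\sum_{e\text{ external}}\ \sum_{l'<l}\sigma_{l'}z_e^{\beta_{l'}}D_e^{l'}\Big).$$
Expanding this exponential and using $(H_l)$ expresses $S=\mathcal C_{\tilde I}[\tilde Q]-\mathcal C'_{\tilde I}[\tilde Q]$ as a sum of monomials times null series. Only finitely many summands contribute to each degree, so $S$ is null.

By (A.2), the exponential in $\tilde Q$ cancels exactly the terms of each external $R_e$ with exponent less than $\beta_l$. Thus every external exponent in $S$ is $0$ or at least $\beta_l$, and $z_e^{\beta_l}$ arises only from a single factor $\sigma_lD_e^l$.

Apply Lemma A.1 with $\beta=\beta_l$. In each new cluster, prescribe the degree and configuration of its probe. In $I$, prescribe an arbitrary degree and configuration. Each new cluster contributes its tensor $T$, and each pair in $G$ contracts two indices. The two copies belonging to a letter $\mathfrak p$ therefore contribute $TT^*=M_{\mathfrak p}$. After removing the common factor $\sigma_l^{|G|}$, we find that
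$$\mathcal C_I\Big[Q\prod_{j=1}^r\nabla_{a_j}^*A_j\nabla_{b_j}\Big]-\mathcal C'_I\Big[Q\prod_{j=1}^r\nabla_{a_j}^*A'_j\nabla_{b_j}\Big]\quad\text{is null}.\tag{A.4}$$

Since $\pi(0)=0$, the matrices $\pi(M)$ and $\pi(M')$ are given by the same linear combination of nonempty words. By multilinearity, (A.4) holds with every $A_j=\pi(M)$ and every $A_j'=\pi(M')$. Together with (A.3), this proves $(H_{l+1})$.

*Step 3: invariants.* The terms of degree zero in $(H_{g+1})$ give
$$Q\prod_au_{q(a)}(\theta_a)\Big|_{\theta=0}=Q\prod_au'_{q(a)}(\theta_a)\Big|_{\theta=0}\tag{A.5}$$
for every labelled set and every monomial $Q$ in the $D^l_{ab}$.

Split each $u_q$ into components that are homogeneous in each of $V_1,\dots,V_g$. Each component is a tensor in some $\bigotimes_lV_l^{\otimes k_l}$. By polarization and Lemma D.3(a), the $O(\mathbf d)$-invariant polynomials in finitely many such tensors are spanned by complete contractions of their tensor products, in which slots of $V_l$ are paired with slots of $V_l$. Up to a combinatorial factor, each contraction is one of the numbers in (A.5): use one vertex for each tensor and one factor $D^l_{ab}$ for each pair of slots.

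By Lemma D.3(b), for any finite collection of components there is $O\in O(\mathbf d)$ such that $u'_q\circ O$ and $u_q$ agree in those components. These conditions define closed subsets of a compact group, so one $O$ satisfies them all.

This $O$ maps $\mathcal N_l$ onto $\mathcal N'_l$. For each $l$, coordinates were added to at most one of the models, so both spaces are trivial. Hence no coordinates were added, which proves (i).

We turn to (ii). Let $(H_l)$ now assert that $\frac d{d\lambda}\mathcal C^\lambda_I[Q]\big|_{\lambda=0}$ is null for the same $I$ and $Q$. The probe matrices depend smoothly on $\lambda$. By (A3), Step 1 gives a sum $M^\lambda$ with $M^0$ positive definite. Let $\chi$ be the characteristic polynomial of $M^0$, and take $\pi=1-\chi^2/\chi(0)^2$. Then $\pi(0)=0$ and, by the Cayley–Hamilton theorem,
$$\pi(M^\lambda)=\mathrm{Id}+O(\lambda^2).$$
Step 2 is linear in $S$, so it applies to $S=\frac d{d\lambda}\mathcal C^\lambda_{\tilde I}[\tilde Q]\big|_{\lambda=0}$. It shows that
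$$\frac d{d\lambda}\,\mathcal C^\lambda_I\Big[Q\prod_j\nabla_{a_j}^*\pi(M^\lambda)\nabla_{b_j}\Big]\Big|_{\lambda=0}$$
is null. We may replace $\pi(M^\lambda)$ by the identity, which proves $(H_{l+1})$.

Finally, take two vertices with label $q$, and $Q=\prod_l(D_{12}^l)^{k_l}$. Let $\eta_l$ be the value of $\eta$ on $V_l$. The term of degree zero of $\mathcal C^\lambda_I[Q]$ is a positive constant times $\exp(2\lambda\sum_lk_l\eta_l)$ times the squared norm of the component of $u_q$ with degrees $(k_l)$. Its derivative at zero vanishes by $(H_{g+1})$. Hence $\sum_lk_l\eta_l=0$ for every nonzero component, that is, $u_q^\lambda=u_q$. $\square$

**Proof of Theorem 3.2.** The moments $\mu_I(Lt;0)$ agree in the two models. By Proposition 3.1 and the uniqueness of asymptotic expansions, $\mathcal C_I-\mathcal C'_I$ is null for every $I$. Apply Theorem 3.1(i). The $u_q$ are entire, so $u_q'\circ O=u_q$ as functions. Rational boxes determine a probability law, and (3.3) follows. $\square$

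## Appendix B. Proofs and auxiliary results: Section 4

**Proof of Proposition 4.1.** Fix $B$ and $\iota=(I,t,p)$. All constants below are uniform over $\mathcal M(B)$, where $\alpha_i\ge2/B$. We first show that, for large $\nu$,
$$\mathbb E\Big|\widehat\mu_\iota-\sum_{|\mathbf k|\le B}\xi^0_{\mathbf k}\,\partial_\theta^{\mathbf k}\mu_I(Lt;0)\Big|^2\le\frac{CL}\nu.\tag{B.1}$$
Put $\ell=L(1+\max_at_a)$ and $W_\tau=(X(\tau+Lt_a))_{a\in I}$. For large $\nu$, the covariance matrix of $W_\tau$ has its eigenvalues in $[1/(2B),2B]$. We make three replacements, each with mean squared error at most $C\ell/\nu$.

First, condition on $X$. The $\tau$-th summand of $\widehat\mu_\iota$ has conditional mean $\Psi_L(W_\tau)$, with $\Psi_L$ as in (A.1). By Lemma D.1, summands at distance $\tau>\ell$ have conditional covariance at most $4\operatorname{mix}(\tau-\ell)$ in absolute value. So we may replace $\widehat\mu_\iota$ by $N^{-1}\sum_\tau\Psi_L(W_\tau)$.

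Second, use Lemma D.2 to write
$$\Psi_L(W_\tau)=\sum_{|\mathbf b|\le B}\frac{\zeta_{\mathbf b}}{\mathbf b!}:\!W_\tau^{\mathbf b}\!:+\ \Psi^>(W_\tau),\qquad\zeta_{\mathbf b}=\partial_\vartheta^{\mathbf b}\,\mathbb E\Psi_L(W_0+\vartheta)\big|_{\vartheta=0}.$$
The $\zeta_{\mathbf b}$ are bounded, and $\mathbb E\Psi^>(W_0)^2\le1$. For $\tau\ge2\ell$, the largest canonical correlation between $W_0$ and $W_\tau$ is at most $C\tau^{-2/B}$. The covariance of the remainders at lag $\tau$ is then at most $C\tau^{-2(B+1)/B}$ in absolute value, which is summable. So we may discard $\Psi^>$.

Third, write $\mathbf b=(\mathbf b_a)_{a\in I}$ and $\mathbf k=\sum_a\mathbf b_a$. For $1\le|\mathbf b|\le B$, consider the centered sequence
$$\Gamma_\tau=\ :\!W_\tau^{\mathbf b}\!:-:\!X(\tau)^{\mathbf k}\!:.$$
By Lemma D.2, $\mathbb E\Gamma_0\Gamma_\tau$ is a sum of boundedly many differences of the form
$$\prod_jr_{i_j}(\tau+x_j)-\prod_jr_{i_j}(\tau+x'_j),\qquad|x_j|,|x'_j|\le\ell.$$
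For $\tau\ge2\ell$, (4.1) with $J=1$ bounds each difference by $C\ell\tau^{-1-2/B}$. For smaller $\tau$ the covariance is bounded. Hence $\sum_\tau|\mathbb E\Gamma_0\Gamma_\tau|\le C\ell$, and we may replace $:\!W_\tau^{\mathbf b}\!:$ by $:\!X(\tau)^{\mathbf k}\!:$.

By the multinomial theorem, the sum of $\zeta_{\mathbf b}/\mathbf b!$ over $\sum_a\mathbf b_a=\mathbf k$ equals $\partial_\theta^{\mathbf k}\mu_I(Lt;0)/\mathbf k!$. This proves (B.1).

Next, for $\mathbf k\ne\mathbf 0$,
$$\mathbb E(\xi^0_{\mathbf k})^2\le\frac CN\sum_{\tau=1}^N\tau^{-2/B}\to0.$$
Combining this with (B.1) and with Proposition 3.1 for $K=p$ gives
$$\widehat\mu_\iota-\mu_\iota(\mathfrak m,\xi^0)=O_P\big(\sqrt{L/\nu}+L^{-p}\big)=o_P(L/\sqrt\nu).$$
The weights in (4.2) are summable, so $\mathcal J_\nu(\mathfrak m,\xi^0)\to0$ in probability, uniformly over $\mathcal M(B)$.

Choose $\nu_1<\nu_2<\cdots$ such that $\sup_{\mathcal M(B)}\mathbb P(\mathcal J_\nu(\mathfrak m,\xi^0)>1/j)\le1/j$ for all $B\le j$ and $\nu\ge\nu_j$. Set $\delta_\nu=1/j$ for $\nu_j\le\nu<\nu_{j+1}$, and $\delta_\nu=1$ for $\nu<\nu_1$. $\square$

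The next lemma is a quantitative form of Prony's method. It requires no separation between exponents, and the power of $L$ that is lost does not depend on their number.

**Lemma B.1.** *Let $\Lambda$ be a signed measure on $[0,K]$ consisting of at most $M$ atoms, and put $\widehat\Lambda(x)=\int x^{-s}\Lambda(ds)$. Let $\varphi$ be a smooth function vanishing on $(s_0,\infty)$. Then, for $L\ge3$,*
$$\Big|\int\varphi\,d\Lambda\Big|\le CL^{s_0}(\log L)^M\max_{0\le h<M}\big|\widehat\Lambda(2^hL)\big|,$$
*where $h$ ranges over integers and $C$ depends only on $K$, $M$ and $\varphi$.*

*Proof.* Define $f$ on $[2^{-K},1]$ by $f(2^{-s})=\varphi(s)L^s$. Its derivatives of order less than $M$ are bounded by $CL^{s_0}(\log L)^M$, and hence so are its divided differences of those orders. Newton's formula gives a polynomial $\sum_{h<M}\pi_hy^h$ that agrees with $f$ at $y=2^{-s}$ for every atom $s$, and whose coefficients obey a bound of the same form. Therefore
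$$\int\varphi\,d\Lambda=\int L^{-s}f(2^{-s})\,\Lambda(ds)=\sum_{h<M}\pi_h\,\widehat\Lambda(2^hL).\qquad\square$$

**Proof of Theorem 4.1.** Choose $B$ such that the model lies in $\mathcal M(B)$. The events $E_\nu=\{\mathcal J_\nu(\mathfrak m,\xi^0)\le\delta_\nu\}$ have probability tending to one. For large $\nu$, on $E_\nu$ we have $\widehat B\le B$ and $\mathcal J_\nu(\widehat{\mathfrak m},\widehat\xi)\le\delta_\nu$.

Select an arbitrary outcome in each $E_\nu$. Denote the resulting values of $\widehat{\mathfrak m},\widehat\xi,\xi^0$ by $\mathfrak m_\nu,\xi_\nu,\xi^0_\nu$, padding $\xi_\nu$ with zeros up to order $B$. It suffices to prove that the conclusions hold for all large $\nu$ along every such deterministic sequence.

We have $\mathfrak m_\nu\in\mathcal P(B)$ and $\|\xi_\nu\|+\|\xi_\nu^0\|\to0$. For each $\iota$, once $\delta_\nu<w_\iota$, (4.2) gives
$$\big|\mu_\iota(\mathfrak m_\nu,\xi_\nu)-\mu_\iota(\mathfrak m,\xi_\nu^0)\big|\le2L/\sqrt\nu.\tag{B.2}$$

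*Step 1: separating the degrees.* Write $\mathcal C_{I,\nu}$ for the series of $\mathfrak m_\nu$. Fix $I$, a configuration $t$ of nonnegative integers, and a smooth function $\varphi$ vanishing on some $(s_0,\infty)$. For $p>s_0$, let $\Lambda$ have mass
$$\chi_p(s)\,\big[\mathcal C_{I,\nu}[Q_{\xi_\nu}]-\mathcal C_I[Q_{\xi^0_\nu}]\big]_s(t)$$
at each $s$. Its number of atoms is at most a constant $M$ depending only on $p$ and $B$. By homogeneity, $\widehat\Lambda(2^hL)$ is the difference in (B.2) for $\iota=(I,2^ht,p)$. Lemma B.1 therefore bounds $|\int\varphi\,d\Lambda|$ by $C\nu^{(s_0+1)/p-1/2}(\log\nu)^M$.

Since $\chi_p\varphi=\varphi$, this integral does not depend on $p$. Taking $p$ large yields
$$\sum_s\varphi(s)\,\big[\mathcal C_{I,\nu}[Q_{\xi_\nu}]-\mathcal C_I[Q_{\xi^0_\nu}]\big]_s(t)=o(\nu^{-1/2+\varepsilon})\quad\text{for every }\varepsilon>0.\tag{B.3}$$

*Step 2: consistency.* Let $\mathfrak m_*\in\mathcal P(B)$ be a subsequential limit of $\mathfrak m_\nu$. When the exponential in (3.1) is expanded, the left side of (B.3) becomes a finite sum whose terms are continuous in $(\mathfrak m_\nu,\xi_\nu,\xi_\nu^0)$. In the limit,
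$$\sum_s\varphi(s)\,[\mathcal C_{I,*}-\mathcal C_I]_s(t)=0.$$
As $\varphi$ and $t$ are arbitrary, $\mathcal C_{I,*}-\mathcal C_I$ is null. By Theorem 3.1(i),
$$n_*=n,\qquad\mathbf d_*=\mathbf d,\qquad u_{q,*}\circ O=u_q\ \text{ for some }O\in O(\mathbf d)\text{ and all }q.\tag{B.4}$$
By compactness, $n_\nu=n$ for large $\nu$, and $\mathbf d_\nu\to\mathbf d$. The separation condition in $\mathcal P(B)$ then forces $\mathbf d_\nu$ to have the same ties as $\mathbf d$. The bounds on the Taylor coefficients turn coefficientwise convergence into locally uniform convergence, which proves (4.4).

*Step 3: the rate.* Put $\Delta_\nu=\|\alpha_\nu-\alpha\|=2\|\mathbf d_\nu-\mathbf d\|$. Suppose that $\Delta_\nu\ge\nu^{-1/2+\varepsilon}$ along a subsequence. We may assume that $\mathfrak m_\nu\to\mathfrak m_*$ and $(\alpha_\nu-\alpha)/\Delta_\nu\to\eta\ne0$. By Step 2, the diagonal matrix with entries $\eta_i$, also denoted $\eta$, is scalar on each $V_l$.

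All degrees that occur in the true model lie in the locally finite set
$$\mathcal S=\{\mathbf k\cdot\alpha+2j:\ \mathbf k\in\mathbb Z_{\ge0}^n,\ j\in\mathbb Z_{\ge0}\}.$$
Fix $s_*\in\mathcal S$. Choose a smooth compactly supported $\varphi$ that equals $s-s_*$ near $s_*$ and vanishes near every other point of $\mathcal S$. Then the true model contributes exactly zero to (B.3), whatever the value of $\xi_\nu^0$.

Consider a term of the expanded exponential in (3.1) that contains $k_i$ factors of the form $\partial_{a,i}\partial_{b,i}$, for each $i$. Its degree changes by $\mathbf k\cdot(\alpha_\nu-\alpha)$ when $\alpha$ is replaced with $\alpha_\nu$. So, for large $\nu$, its weight $\varphi(s)$ in (B.3) is $\mathbf k\cdot(\alpha_\nu-\alpha)$ if its degree under $\alpha$ is $s_*$, and zero otherwise.

Divide (B.3) by $\Delta_\nu$ and pass to the limit. We find that the terms of $[\mathcal C_{I,*}]_{s_*}(t)$, weighted by $\mathbf k\cdot\eta$, sum to zero. Replacing $u_{q,*}$ by $u_{q,*}\circ e^{\lambda\eta}$ multiplies such a term by $e^{2\lambda\mathbf k\cdot\eta}$. Hence $\frac d{d\lambda}\mathcal C^\lambda_{I,*}\big|_{\lambda=0}$ is null for every $I$.

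By Theorem 3.1(ii), each $u_{q,*}$ is invariant under $e^{\lambda\eta}$. The matrix $O$ in (B.4) commutes with $\eta$, so each $u_q$ is invariant as well. Choose $i$ with $\eta_i\ne0$. Then
$$\partial_iu_q(\theta)=e^{\lambda\eta_i}(\partial_iu_q)(e^{\lambda\eta}\theta)\quad\text{for all }\lambda\text{ and }\theta.$$
The gradient of $u_q$ is bounded. Letting $\lambda\eta_i\to-\infty$ gives $\partial_iu_q\equiv0$ for all $q$, contrary to (A3). This proves (4.3). $\square$

## Appendix C. Proofs and auxiliary results: Section 5

**Proof of Corollary 5.1.** Suppose the laws agree, and let $O$ be given by Theorem 3.2. Let $\Sigma$ and $\Sigma'$ be the covariance matrices of $X(0)$ and $X'(0)$. Gaussian convolution is injective on bounded functions. Therefore (3.3) yields the implication
$$O\Sigma O^*=\Sigma'\quad\Longrightarrow\quad\psi'_q\circ O=\psi_q\ \text{ almost everywhere, for all }q.\tag{C.1}$$

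(i) The law of an fGn normalized as in (2.1) depends only on its memory parameter. So $OX$ has the law of $X'$, and (C.1) gives the stated identity. The converse holds because, given $X$, the variables $Y(t)$ are independent, and $Y(t)$ has the law of $F(x,Z(0))$ at $x=X(t)$.

(ii) Here $U(\theta)$ is the translate of $U(0)$ by $P\theta$, and $U'(O\theta)$ is its translate by $P'O\theta$. No probability law is invariant under a nonzero translation, so $P=P'O$.

(iii) Injective Borel maps preserve total variation distance. The distance between $U(\theta)$ and $U(0)$ is therefore a fixed strictly increasing function of $\theta^*\Sigma^{-1}\theta$. The same holds in the second model, so (3.3) gives $O\Sigma O^*=\Sigma'$. By (C.1), $F'\circ O=F$ almost everywhere. Thus $F'(OX)$ and $F'(X')$ have the same law, and the claim follows by inverting $F'$. $\square$

**Proof of Proposition 5.1.** Identify $\mathbb R^8$ with pairs $x=(y,z)$ of quaternions, and let
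$$F(x)=\big(|y|^2-|z|^2,\ 2y\bar z\big).$$
Its five entries are $F_a(x)=x^*P_ax$, where $P_0(y,z)=(y,-z)$ and $P_e(y,z)=(ez,\bar ey)$ for the quaternion units $e=1,\mathbf i,\mathbf j,\mathbf k$. These matrices are symmetric and traceless, and direct multiplication gives
$$P_aP_b+P_bP_a=2\delta_{ab}\mathrm{Id},\qquad P_0P_1P_{\mathbf i}P_{\mathbf j}P_{\mathbf k}=-\mathrm{Id}.$$
If $F\circ O=-F$, then $O^*P_aO=-P_a$ for all five indices. This contradicts the second identity.

The sequence $X$ is a sample of the stationary Ornstein–Uhlenbeck process with generator $\mathcal L=\Delta-x\cdot\nabla$. With $\rho=\|x\|^2$, we have $\mathcal LF_a=-2F_a$, $\mathcal L\rho=16-2\rho$, and
$$\nabla F_a\cdot\nabla F_b=4\rho\,\delta_{ab},\qquad\nabla F_a\cdot\nabla\rho=4F_a,\qquad\|\nabla\rho\|^2=4\rho.$$
So $\mathcal L$ acts on polynomials in $(\rho,F)$ through an operator that does not raise the degree and commutes with $F\mapsto-F$. The same is true of the transition semigroup, and of its large time limit, the stationary expectation. By the Markov property, $F(X)$ and $-F(X)$ have the same joint moments. These moments determine the law, since the entries have exponential tails. $\square$

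## Appendix D. Useful results

**Lemma D.1** (Ibragimov (1962)). *Let two random variables be bounded by one and measurable with respect to $\{Z(s)\}_{s\le0}$ and $\{Z(s)\}_{s\ge t}$, respectively. Then their covariance is at most $4\operatorname{mix}(t)$ in absolute value.*

**Lemma D.2** (see Janson (1997)). *Let $W$ and $W'$ be jointly Gaussian centered vectors, each nondegenerate.*

*(a) For bounded Borel $\Psi$, the projection of $\Psi(W)$ on the $j$-th Wiener chaos is $\sum_{|\mathbf b|=j}\zeta_{\mathbf b}:\!W^{\mathbf b}\!:/\mathbf b!$, where $\zeta_{\mathbf b}=\partial_\vartheta^{\mathbf b}\mathbb E\Psi(W+\vartheta)|_{\vartheta=0}$.*

*(b) The expected product of two Wick monomials is the sum, over all bijections between their factors, of the products of the matched covariances.*

*(c) Let $\rho$ be the largest canonical correlation between $W$ and $W'$. Square integrable functions of $W$ and of $W'$ with no chaos components of order at most $B$ have correlation at most $\rho^{B+1}$ in absolute value.*

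**Lemma D.3.** *(a) (Weyl (1939)) For a Euclidean space $V$, the $O(V)$-invariant linear forms on $V^{\otimes k}$ are spanned by complete pairings of the $k$ slots through the inner product.*

*(b) The invariant polynomials of a finite dimensional real representation of a compact group separate its orbits.*

Part (b) follows by averaging over the group a polynomial that is close to $0$ on one orbit and close to $1$ on the other.
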